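\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.78]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Mean}{Mean}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
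\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title{Sharp Obstructions to Positive Energy for the Group of Compactly Supported Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\upsilon\neq0$ be a complete vector field on a connected manifold $M$. We study projective unitary representations of $\Diff_c(M)_0$ in which the flow of $\upsilon$ is implemented by a Hamiltonian $H$, assuming neither smoothness nor continuity on $\Diff_c(M)_0$. We show that a non-trivial representation of generalized positive energy exists if and only if $\dim(M)=1$ and $\upsilon$ does not change sign. In all other cases, half of the energy distribution of any state orthogonal to the fixed rays can be pushed to $-\infty$ by diffeomorphisms, and the fraction one half is optimal. It follows that every normal KMS state gives a trivial representation. For $\dim(M)>1$ we also obtain the optimal bound on the gaps in the spectrum of $H$. In particular, this spectrum is all of $\R$ as soon as $\upsilon$ has one non-periodic orbit.
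\end{abstract}

\section{Introduction}

Suppose that a quantum theory carries a projective unitary action of the compactly supported diffeomorphisms of a manifold $M$, and that its time evolution is the flow of a vector field on $M$. One may ask whether the energy can be bounded below, and whether there can be thermal equilibrium. On the circle the highest weight representations show that positive energy is possible \cite{GW}. Janssens and Niestijl \cite[Thm.~A]{JN} proved that for $\dim(M)>1$ even a weak form of energy positivity forces $\Diff_c(M)_0$ to act trivially, provided that the representation is smooth. In their application to asymptotic symmetries in general relativity, this confines the symmetries to infinity.

Their proof takes place in the Lie algebra and rests on the vanishing of its second continuous cohomology, so smooth vectors are essential to it. Here we work in the group. This lets us drop all regularity assumptions on the diffeomorphisms, include dimension one, and determine how badly positivity fails.

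\subsubsection*{Covariant representations}

Throughout, $M$ is a connected smooth manifold without boundary, of dimension $d\geq1$, and $\upsilon\neq0$ is a complete vector field with flow $\Phi_t$. We write $G:=\Diff_c(M)_0$ and $\alpha_t(g):=\Phi_tg\Phi_{-t}$. A \emph{covariant representation} is a homomorphism of abstract groups
\[
\orho\colon G\rtimes_\alpha\R\to\mathrm{PU}(\cH)
\]
such that $\orho(\id,t)$ is the class of $U_t=e^{itH}$ for a self-adjoint operator $H$. We do not assume that $\orho$ is continuous on $G$, or that $\cH$ is separable. We write $\rho(g)$ for any unitary representing $\orho(g)$. The \emph{energy distribution} of $\psi\in\cH$ is the measure $\mu_\psi(S):=\|1_S(H)\psi\|^2$ on $\R$.

We say that $\orho$ is of \emph{generalized positive energy} (GPE) if there is a dense linear subspace $\cD\subseteq\cH$ such that
\begin{equation}\label{eq:gpe}
\rho(g)\cD\subseteq\dom(H)\ \text{ for all }g\in G,\qquad
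\inf_{g\in G}\langle\rho(g)\psi,H\rho(g)\psi\rangle>-\infty\ \text{ for all }\psi\in\cD.
\end{equation}
This notion is due to Niestijl \cite{Nie}. In \cite{Nie,JN} it is required in addition that $\cD$ consist of smooth vectors, which makes the first condition automatic.

We call $\upsilon$ \emph{reversible} if $d>1$, or if $d=1$ and $\upsilon$ takes both signs with respect to an orientation of $M$.

\subsubsection*{The main results and their consequences}

Our first theorem decides for which pairs $(M,\upsilon)$ non-trivial GPE representations exist.

\begin{theoremA}\leavevmode
\begin{enumerate}
\item If $\upsilon$ is reversible, then every covariant representation of generalized positive energy is trivial on $G$.
\item If $\upsilon$ is not reversible, then $G\rtimes_\alpha\R$ has a smooth unitary representation that is faithful on $G$ and satisfies \eqref{eq:gpe} with a dense space $\cD$ of smooth vectors.
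\item For every $\upsilon$, there is a smooth unitary representation, faithful on $G$, with a dense linear subspace $\cD$ such that all measures $\mu_{\rho(g)\psi}$, for $g\in G$ and $\psi\in\cD$, have mean zero and finite absolute moments of every order $p<2$.
\end{enumerate}
\end{theoremA}

Part 1 contains \cite[Thm.~A]{JN}. The domain condition in \eqref{eq:gpe} says that the second moments are finite, and part 3 shows that this exponent cannot be lowered. In particular, part 1 becomes false if $\dom(H)$ is replaced by the form domain of $H$.

There is no version of part 1 for a single vector, since real test functions in $L^2(M)$ have mean energy zero along their whole orbit. The tails of the energy distribution behave better. The vectors whose ray is fixed by $G$, together with $0$, form a closed subspace. Let $P$ be the projection onto it.

\begin{theoremB}
Let $\upsilon$ be reversible, and let $\orho$ be any covariant representation. Then
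\[
\sup_{g\in G}\ \mu_{\rho(g)\psi}\big((-\infty,E)\big)\ \geq\ \tfrac12\|\psi-P\psi\|^2
\qquad\text{for all }\psi\in\cH\text{ and }E\in\R.
\]
For every such $(M,\upsilon)$, the constant $\frac12$ is optimal.
\end{theoremB}

Thus $G$ acts trivially whenever $H$ is bounded below. It also acts trivially in the GNS representation of every normal KMS state (Corollary~\ref{cor:kms}). The corresponding result in \cite{JN} assumes that $d>1$ and that both the representation and the state are smooth.

\subsubsection*{The spectrum of the Hamiltonian}

For $p\in M$ with $\upsilon(p)\neq0$, let $T_p\in(0,\infty]$ be the minimal period of its orbit, and put $T(\upsilon):=\sup_pT_p$.

\begin{theoremC}
Let $d>1$, and let $\orho$ be a covariant representation that is non-trivial on $G$. Then
\[
\dist(a,\Spec H)\leq\pi/T(\upsilon)\qquad\text{for all }a\in\R.
\]
In particular, $\Spec H=\R$ if $\upsilon$ has a non-periodic orbit or periodic orbits of arbitrarily large minimal period.
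\end{theoremC}

The bound is attained if $\upsilon$ generates a free circle action of period $T$, because the spectrum on $L^2(M)$ then lies in $\frac{2\pi}{T}\Z$. We do not treat $d=1$ in Theorem~C, nor do we classify the representations that occur when $\upsilon$ is not reversible.

\subsubsection*{Outline and further references}

Section~\ref{sec:prelim} sets up the mechanism that replaces cohomology: conjugation by a diffeomorphism can locally accelerate or reverse time, and perfectness removes the phases. Theorems A, B and C are proved in Sections \ref{sec:gpe}, \ref{sec:escape} and \ref{sec:spec}, which are independent of one another apart from an example.

For smooth representations, obstructions to positive energy coming from abelian subalgebras appear in \cite{Neeb,Nie}, and localization results for gauge groups in \cite{JNe}. The link between KMS states and lower bounds for the energy on unitary orbits goes back to \cite{PW}. We also borrow several tools. The commutator estimates are those of Eliashberg--Polterovich \cite{EP} and Burago--Ivanov--Polterovich \cite{BIP}. The use of vectors fixed by locally supported subgroups is in the spirit of Ismagilov \cite{Ism}. The oscillating corrections in Section~\ref{sec:examples} imitate those of Nash \cite{Nash}. Section~\ref{sec:spec} uses the Muller--Tsuboi flattening trick (see \cite{KK}) and a cross-section construction modelled on Ambrose--Kakutani \cite{AK}.

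\section{Preliminaries}\label{sec:prelim}

We fix a covariant representation $\orho$. Inner products are linear in the second variable, and $[x,y]:=xyx^{-1}y^{-1}$.

\subsection{Local subgroups}

For $O\subseteq M$ open, let $G(O)\subseteq G$ consist of the endpoints of smooth isotopies of the identity with compact support in $O$. We use two classical facts \cite{Thu}, \cite[Ch.~2]{Ban}. First, $G(O)$ is simple and non-abelian if $O$ is connected and non-empty, so $G(O)$ is perfect for every $O$. Second, $G(\bigcup_iO_i)$ is generated by the groups $G(O_i)$ (\emph{fragmentation}).

A \emph{box} is a product of bounded open intervals in some chart. If $C$ is a box, then $G(C)$ can move any compact subset of $C$ into any non-empty open subset of $C$. Also, $G$ can move any finite set into any non-empty open set. Hence $G$ can do the same with any compact subset of a finite disjoint union of boxes.

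Let $\tG(O)$ be the group of all unitaries whose class lies in $\orho(G(O))$, and let $\tG:=\tG(M)$. We let $(g,t)\in G\rtimes_\alpha\R$ act on $M$ by $g\Phi_t$.

\begin{lemma}\label{lem:local}
If $x\in G\rtimes_\alpha\R$ acts as the identity on $O$, then $\rho(x)$ commutes with $\tG(O)$. In particular, $\tG(O)$ and $\tG(O')$ commute if $O\cap O'=\emptyset$.
\end{lemma}
\begin{proof}
Since $x$ commutes with $G(O)$, the map $h\mapsto[\rho(x),\rho(h)]$ is a homomorphism $G(O)\to\T$. It is trivial because $G(O)$ is perfect.
\end{proof}

Let $P(O)$ be the projection onto the vectors fixed by the commutator subgroup $\tG(O)'$. By perfectness $\tG(O)=\T\cdot\tG(O)'$, so the range of $P(O)$ consists of the $\xi$ with $\tG(O)\xi\subseteq\T\xi$. Thus $P(M)=P$. The projection $P(O)$ commutes with $\tG(O)$ and belongs to the von Neumann algebra generated by it. Moreover,
\begin{equation}\label{eq:P}
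\rho(x)P(O)\rho(x)^{-1}=P(xO),\qquad P\Big(\bigcup_iO_i\Big)=\bigwedge_iP(O_i),
\end{equation}
the latter by fragmentation. For disjoint $O$ and $O'$, the projections $P(O)$ and $P(O')$ commute, and their product is $P(O\cup O')$.

\subsection{Local changes of time}

\begin{lemma}\label{lem:time}
Let $k\in G$ and $\lambda\in\R$ satisfy $k^*\upsilon=\lambda\upsilon$ on an open set $O$, and let $O_0\Subset O$ be open. Then for all sufficiently small $|t|$, the unitary
\[
R_t:=U_{-\lambda t}\,\rho(k)^{-1}U_t\,\rho(k)
\]
commutes with $\tG(O_0)$.
\end{lemma}
\begin{proof}
The flow of $k^*\upsilon$ is $k^{-1}\Phi_tk$. It agrees with $\Phi_{\lambda t}$ on $O_0$ for small $|t|$, so Lemma~\ref{lem:local} applies.
\end{proof}

Fix a chart in which $\upsilon=\partial_1$, and a box $B=(-r,r)^d$ in this chart. We take $r$ so small that the chart contains $3B$ and the next lemma holds.

\begin{lemma}\label{lem:chart}
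For every $\lambda\geq1$ there is $k_\lambda\in G(B)$ with $k_\lambda(x)=x/\lambda$, and hence $k_\lambda^*\upsilon=\lambda\upsilon$, on $\frac12B$. If $\upsilon$ is reversible and $r$ is small, there is $w\in G$ with $w^*\upsilon=-\upsilon$ on $3B$.
\end{lemma}
\begin{proof}
For $k_\lambda$, take the time $\log\lambda$ flow of $-\chi\sum_ix_i\partial_i$, where $\chi\in C_c^\infty(B)$ equals $1$ on $\frac12B$. If $d>1$, let $w$ be the time $\pi$ flow of $x_1\partial_2-x_2\partial_1$, cut off outside a round ball containing $3B$. If $d=1$, let $p$ be the centre of $B$, and choose $q$ where $\upsilon$ has the opposite sign. For small $r$, the map $\Phi_t(p)\mapsto\Phi_{-t}(q)$, $|t|\leq3r$, is an orientation preserving embedding of a compact interval. It therefore extends to an element $w\in G$.
\end{proof}

\subsection{Commutators}

\begin{lemma}[{\cite[Thm.~2.2 and the discussion following it]{BIP}}]\label{lem:bip}
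Let $\Gamma_0\subseteq\Gamma$ be groups, let $F\in\Gamma$ and $m\geq1$, and suppose that the subgroups $F^i\Gamma_0F^{-i}$, $0\leq i\leq m$, commute pairwise. Then:
\begin{enumerate}
\item every product of $m$ commutators in $\Gamma_0$ is a product of two commutators in $\Gamma$;
\item for $a,b\in\Gamma_0$, the element $[a,b]=[[a,F],b]$ is a product of four conjugates of $F^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:diag}
Let $O\subseteq B$ be a box in the fixed chart, and let $\zeta\in\cH$. Suppose that for every $V\in\tG(O)$ there is a unitary $V'$ commuting with $\tG(O)$ such that $VV'\zeta\in\T\zeta$. Then $P(O)\zeta=\zeta$.
\end{lemma}
\begin{proof}
The hypothesis gives $\|VXV^{-1}\zeta-\zeta\|=\|X\zeta-\zeta\|$ for all $V,X\in\tG(O)$. Choose $h\neq\id$ in $G(O)$, and put $X_t:=[U_t,\rho(h)]$. For small $t\neq0$, this unitary represents the element $x_t:=\alpha_t(h)h^{-1}$ of $G(O)$. We have $x_t\neq\id$, since $\alpha_t$ translates the support of $h$. So there is a non-empty open set $O'\subseteq O$ with $x_t(O')\cap O'=\emptyset$.

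Any two elements $A_1,A_2\in\tG(O)$ can be conjugated simultaneously into $\tG(O')$ by an element of $\tG(O)$. By Lemmas \ref{lem:local} and \ref{lem:bip}, $[A_1,A_2]$ is a product of four $\tG(O)$-conjugates of $X_t^{\pm1}$. Hence $\|[A_1,A_2]\zeta-\zeta\|\leq4\|X_t\zeta-\zeta\|$, and this tends to $0$ as $t\to0$.
\end{proof}

\section{GPE representations}\label{sec:gpe}

\subsection{The proof of Theorem A, part 1}

Let $\cD$ satisfy \eqref{eq:gpe}. Fix $\psi\in\cD$, and write $\cE(g):=\langle\rho(g)\psi,H\rho(g)\psi\rangle$.

\begin{lemma}\label{lem:identity}
If $k^*\upsilon=\lambda\upsilon$ on $O$, then
\begin{equation}\label{eq:identity}
\cE(kh)-\cE(k)=\lambda\big(\cE(h)-\cE(\id)\big)\qquad\text{for all }h\in G(O).
\end{equation}
\end{lemma}
\begin{proof}
We have $h\in G(O_0)$ for some $O_0\Subset O$. By Lemma~\ref{lem:time}, for small $|t|$ the quantity
\[
\langle\xi,R_t\xi\rangle=\langle U_{\lambda t}\xi,\rho(k)^{-1}U_t\rho(k)\xi\rangle
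\]
is the same for $\xi=\rho(h)\psi$ as for $\xi=\psi$. Its derivative at $t=0$ is $i(\cE(kh)-\lambda\cE(h))$ in the first case, and $i(\cE(k)-\lambda\cE(\id))$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem A, part 1]
Taking $k=w$ in \eqref{eq:identity} gives $\cE(h)=\cE(\id)+\cE(w)-\cE(wh)$ for $h\in G(B)$. Since $\cE$ is bounded below on $G$, it is therefore bounded on $G(B)$. Now take $k=k_\lambda$ and $h\in G(\frac12B)$. The left side of \eqref{eq:identity} stays bounded as $\lambda\to\infty$, so $\cE(h)=\cE(\id)$. This holds for every $\psi\in\cD$. By polarization and density of $\cD$,
\begin{equation}\label{eq:commute}
HW\psi=WH\psi\qquad\text{for all }W\in\tG(\tfrac12B)\text{ and }\psi\in\cD.
\end{equation}

Choose $h\neq\id$ in $G(\frac12B)$. For small $|t|$, the unitary $W_t:=U_t\rho(h)U_{-t}$ lies in $\tG(\frac12B)$. For $\chi,\psi\in\cD$, equation \eqref{eq:commute} then gives
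\[
\tfrac{d}{dt}\langle\chi,W_t\psi\rangle=i\langle H\chi,W_t\psi\rangle-i\langle\chi,W_tH\psi\rangle=0.
\]
So $W_t=W_0$, and $\alpha_t(h)h^{-1}\in\ker\orho$. This element is non-trivial for small $t\neq0$. As $G$ is simple, $G\subseteq\ker\orho$.
\end{proof}

\subsection{The proof of Theorem A, parts 2 and 3}\label{sec:examples}

Fix a Riemannian metric on $M$, with volume density $\mathrm{vol}$. A diffeomorphism $g$ acts unitarily on $L^2(M,\ell^2)$ by
\[
\rho(g)\psi:=(\psi\circ g^{-1})\,(g_*\mathrm{vol}/\mathrm{vol})^{1/2}.
\]
This gives a representation of $\Diff_c(M)\rtimes\R$ that is faithful on $G$. Let $\cV$ be the dense space of smooth compactly supported functions with finitely many non-zero components. Its elements are smooth vectors, because their orbit maps are smooth with values in $C_c^\infty(M,\C^n)$ for some $n$. On $\cV$ we have $H=i(\upsilon+\frac12\operatorname{div}\upsilon)$.

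For $\psi,\chi\in\cV$, define the complex $1$-form
\[
J(\psi,\chi):=\tfrac i2\big(\langle\psi,d\chi\rangle_{\ell^2}-\langle d\psi,\chi\rangle_{\ell^2}\big).
\]
Then $J$ is Hermitian, and integration by parts yields
\begin{equation}\label{eq:current}
\langle\rho(g)\psi,H\rho(g)\chi\rangle=\int_MJ(\psi,\chi)(g^*\upsilon)\,\mathrm{vol}.
\end{equation}
Fix a sequence $(e_m)_{m\geq1}$ in $\cV$ that is dense in $L^2(M,\ell^2)$. Any sequence $(\psi_m)$ with $\|\psi_m-e_m\|\to0$ is dense as well. In an inductive construction, we call a component of $\ell^2$ \emph{fresh} if it has not yet been used.

\begin{proof}[Proof of Theorem A, part 2]
Here $M$ is $\R$ or $\R/2\pi\Z$, with a coordinate $\theta$ for which $\upsilon$ is a non-negative multiple of $\partial_\theta$. The same is then true of $g^*\upsilon$ for all $g\in G$. We regard $J$ as a function by evaluating it on $\partial_\theta$. By \eqref{eq:current}, it suffices to find a dense subspace of $\cV$ on which $J(\psi,\psi)\geq0$.

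Call a finite-dimensional subspace $V\subseteq\cV$ \emph{good} if there is a finite set $S\subseteq M$ with the following property: for every compact $K\subseteq M\setminus S$ there is $C_K>0$ such that
\[
|\psi|^2+|\psi'|^2\leq C_KJ(\psi,\psi)\quad\text{on }K,\text{ for all }\psi\in V.
\]
In that case $J(\psi,\psi)\geq0$ everywhere, by continuity. The zero subspace is good.

Let $V$ be good, and let $e\in\cV$ be supported in $M\setminus S$. Choose a real $h\in C_c^\infty(M)$ such that $h=1$ on $\supp e$ and $\{h\neq0\}$ has finite boundary. Obtain $\tilde e$ from $e$ by placing $\eps he^{-iN\theta}$ in a fresh component, where $\eps>0$ and $N$ is an integer. For $\psi\in V$ and $z\in\C$,
\[
J(\psi+z\tilde e,\psi+z\tilde e)=J(\psi,\psi)+2\operatorname{Re}\big(zJ(\psi,e)\big)+|z|^2\big(J(e,e)+N\eps^2h^2\big).
\]
On $\supp e$ we have $|J(\psi,e)|\leq C\,J(\psi,\psi)^{1/2}$, and elsewhere $J(\psi,e)=J(e,e)=0$. For large $N$, the expression above is therefore at least $\frac12J(\psi,\psi)+|z|^2h^2$. On compact sets that avoid the boundary of $\{h\neq0\}$, the function $|\tilde e|^2+|\tilde e'|^2$ is bounded by a multiple of $h^2$. So $V+\C\tilde e$ is good.

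We can choose $e$ and $\eps$ so that $\tilde e$ is as close as we like to a given $e_m$. Induction gives an increasing sequence of good subspaces with dense union.
\end{proof}

For $a\in\cV$ and $0<s<1$, put $[a]_s:=\|a\|^{1-s}(\|a\|+\|da\|)^s$. This quantity increases with $s$ and is at least $\|a\|$. For $O\Subset M$ and $g\in G$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\big\||H|^s\rho(g)a\big\|\leq\|a\|^{1-s}\|H\rho(g)a\|^s\leq C_{g,O}\,[a]_s\qquad\text{if }\supp a\subseteq O.
\end{equation}

\begin{lemma}\label{lem:corr}
Let $\beta$ be a smooth complex $1$-form with compact support in an open set $O$, and let $0<s<1$ and $\eps>0$. There are $a,b\in\cV$, supported in $O$ and using only fresh components, with
\[
J(a,a)=J(b,b)=0,\qquad J(a,b)=\beta,\qquad[a]_s<\eps,\qquad\|b\|<\eps.
\]
\end{lemma}
\begin{proof}
Write $\beta$ as a finite sum $\sum_lc_lh_l\,d\theta_l$, with $c_l\in\{1,i\}$ and real $h_l,\theta_l\in C_c^\infty(O)$. Let $\chi\in C_c^\infty(O)$ be real and equal to $1$ on each $\supp h_l$. Using two fresh components for each $l$, put
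\[
a_l:=\frac{\log N}{N}\,\chi\,(\cos N\theta_l,\ \sin N\theta_l),\qquad
b_l:=\frac{ic_l}{\log N}\,h_l\,(-\sin N\theta_l,\ \cos N\theta_l).
\]
Both are constant multiples of real functions, so $J(a_l,a_l)=J(b_l,b_l)=0$. They are pointwise orthogonal, so $J(a_l,b_l)=-i\langle da_l,b_l\rangle_{\ell^2}=c_lh_l\,d\theta_l$. The sums $a:=\sum_la_l$ and $b:=\sum_lb_l$ satisfy $[a]_s=O(N^{s-1}\log N)$ and $\|b\|=O(1/\log N)$. Take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem A, part 3]
Choose open sets $O_k\Subset M$ containing $\supp e_k$. We construct $\psi_k^m\in\cV$ for $k\leq m$, supported in $O_k$, such that $J(\psi_k^m,\psi_l^m)=0$ for all $k,l\leq m$, and
\[
\|\psi_m^m-e_m\|\leq2^{-m},\qquad[\psi_k^m-\psi_k^{m-1}]_{1-1/m}\leq2^{-m}\quad(k<m).
\]
At stage $m$, first apply Lemma~\ref{lem:corr} to $\beta=-\frac12J(e_m,e_m)$ on $O_m$. The vector $e:=e_m+a+b$ then satisfies $J(e,e)=0$. Next, for each $k<m$, apply the lemma to $\beta=-J(\psi_k^{m-1},e)$ on $O_k\cap O_m$, obtaining $a_k$ and $b_k$. Put $\psi_k^m:=\psi_k^{m-1}+a_k$ and $\psi_m^m:=e+\sum_{k<m}b_k$. Since fresh components are used each time, $J$ vanishes on all pairs. The estimates hold if $\eps$ is small enough.

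Let $\psi_k:=\lim_m\psi_k^m$. The span $\cD$ of these vectors is dense. By \eqref{eq:holder}, $\rho(g)\psi_k^m\to\rho(g)\psi_k$ in the graph norm of $|H|^s$, for all $g\in G$ and $s<1$. This gives the finiteness of the moments. Taking $s=\frac12$ and passing to the limit in \eqref{eq:current}, we see that the quadratic form of $H$ vanishes on $\rho(g)\cD$.
\end{proof}

\section{Escape of the energy distribution}\label{sec:escape}

The proof of Theorem~B has three steps. We first move a vector orthogonal to the fixed rays so that it is almost annihilated by $P(B)$. We then use $G(B)$ to push almost all of its energy distribution out of a given bounded interval. Finally, local time reversal lets us send the larger half to the negative side. Only the last step needs $\upsilon$ to be reversible.

\subsection{Cutting along hypersurfaces}

\begin{lemma}\label{lem:cut}
Let $O\subseteq M$ be open, $f\in C^\infty(O)$ real-valued, and $\xi\in\cH$. Every non-empty open interval of regular values of $f$ contains a number $s$ with $P(O\setminus f^{-1}(s))\xi=P(O)\xi$.
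\end{lemma}
\begin{proof}
Put $p_s:=P(\{f<s\})$, $q_s:=P(\{f>s\})$ and $\xi_s:=p_sq_s\xi=P(O\setminus f^{-1}(s))\xi$. Both families of projections are monotone, so $s\mapsto p_s\xi$ and $s\mapsto q_s\xi$ are continuous outside a countable set. Choose a point $s$ of continuity in the given interval. For $s'>s$, the projection $q_{s'}$ commutes with $p_s$ and $p_{s'}$. Hence
\[
\|\xi_s-\xi_{s'}\|\leq\|(q_s-q_{s'})\xi\|+\|(p_s-p_{s'})\xi\|\to0\qquad\text{as }s'\downarrow s.
\]

Let $C\subseteq O$ be a box around a point of $f^{-1}(s)$, in a chart with first coordinate $f$. Let $A$ be a commutator of two elements of $\tG(C)$, and let $s'>s$. By flowing along a cut-off of $-\partial_1$, any compact subset of $C$ can be moved into $\{f<s'\}$ by some $u\in G(C\cap\{f>s\})$. For suitable such $u$, the unitary $A':=\rho(u)A\rho(u)^{-1}$ is a commutator in $\tG(\{f<s'\})$, and so fixes $\xi_{s'}$. Since $\rho(u)\xi_s\in\T\xi_s$,
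\[
\|A\xi_s-\xi_s\|=\|A'\xi_s-\xi_s\|\leq2\|\xi_s-\xi_{s'}\|.
\]
Letting $s'\downarrow s$ shows that $P(C)\xi_s=\xi_s$. These boxes and $O\setminus f^{-1}(s)$ cover $O$. By \eqref{eq:P}, $\xi_s=P(O)\xi_s=P(O)\xi$.
\end{proof}

\begin{lemma}\label{lem:move}
If $P\psi=0$ and $\eps>0$, then $\|P(B)\rho(g)\psi\|<\eps$ for some $g\in G$.
\end{lemma}
\begin{proof}
By \eqref{eq:P}, there is an open set $O\Subset M$ with $\|P(O)\psi\|<\eps$. Cover $O$ by finitely many sets $\{f_i<1\}$, where $f_i\in C^\infty(M)$ has no critical values in $(1,2)$ and $\{f_i<2\}$ lies in a chart. Using Lemma~\ref{lem:cut}, remove from $O$ one level set $f_i^{-1}(s_i)$ with $s_i\in(1,2)$ for each $i$ in turn, without changing $P(O)\psi$. What remains is a finite disjoint union of open sets $V_i$, each contained in a chart.

By \eqref{eq:P}, there are open sets $V_i'\Subset V_i$ with $\|P(\bigcup_iV_i')\psi\|<\eps$. Use Lemma~\ref{lem:cut} again to cut each $V_i'$ along a finite grid of coordinate hyperplanes, so fine that the cells meeting $V_i'$ lie in $V_i$. These cells form a finite disjoint union $C$ of boxes with $\|P(C)\psi\|<\eps$. The same inequality holds for some open $C'\Subset C$. Choose $g\in G$ with $g(C')\subseteq B$. Then
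\[
\|P(B)\rho(g)\psi\|=\|P(g^{-1}B)\psi\|\leq\|P(C')\psi\|<\eps.\qedhere
\]
\end{proof}

\subsection{Leaving bounded energy intervals}

We will average over abelian subgroups supported in thin slabs. The next lemma ensures that, on average, this cannot bring high energy back to low energy.

Let $\tau>0$, and let $N,m,L$ be positive integers with $m\geq N$ and $L\geq m+N$. Let $Y$ be a unitary whose translates $Y_i:=U_{i\tau}YU_{-i\tau}$, $0\leq i<L+m$, commute. For $n\in\Z^L$ and $x\in\cH$, put
\begin{equation}\label{eq:seminorm}
Y^n:=\prod_{i=0}^{L-1}Y_i^{n_i},\qquad A:=\frac1m\sum_{j=0}^{m-1}U_{j\tau},\qquad
\tn{x}^2:=\Mean_{n}\|AY^nx\|^2.
\end{equation}
Here $\Mean$ is the limit of the averages over $\{-R,\dots,R\}^L$ as $R\to\infty$, which exists by the spectral theorem. Then $\tn{\cdot}$ is a seminorm with $\tn{x}\leq\|x\|$.

\begin{lemma}\label{lem:average}
If $K$ is a multiple of $N!$ with $0\leq K\leq m/N$, then $\tn{x-U_{K\tau}x}\leq4\|x\|/\sqrt N$.
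\end{lemma}
\begin{proof}
Each $z\in\T^{L+m}$ determines a partition of $\{0,\dots,m-1\}$, in which $j$ and $l$ belong to the same class if the words $(z_{j+i})_{0\leq i<L}$ and $(z_{l+i})_{0\leq i<L}$ coincide. Let $e_\pi$ be the joint spectral projection of the $Y_i$ for the set of $z$ that give the partition $\pi$. Put $x_j:=U_{j\tau}x$. Then $AY^nx=\frac1m\sum_j\big(\prod_iY_{i+j}^{n_i}\big)x_j$, and orthogonality of characters gives
\begin{equation}\label{eq:classes}
\tn{x}^2=\frac1{m^2}\sum_\pi\sum_{C\in\pi}\Big\|\sum_{j\in C}e_\pi x_j\Big\|^2.
\end{equation}

We claim that $|C\triangle(C+K)|\leq4m/N$ for every class $C$ that arises from some $z$. If distinct elements of $C$ differ by more than $N$, then $|C|\leq m/N+1\leq2m/N$, and the claim follows. Otherwise two elements differ by some $p\leq N$, and the word defining $C$ has period $p$. Its occurrences at $\min C$ and $\max C$ overlap in more than $L-m\geq p$ letters. Hence $z$ has period $p$ on the whole interval $[\min C,\max C+L)$. As $p$ divides $K$, for $j\in C$ we get $j\pm K\in C$ whenever $j\pm K\in[\min C,\max C]$. So $|C\triangle(C+K)|\leq2K$, which proves the claim.

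Now apply \eqref{eq:classes} to $x-U_{K\tau}x$. The innermost sum becomes $\sum_{j\in C\triangle(C+K)}\pm e_\pi x_j$. For fixed $\pi$, each $j<m+K$ lies in at most two of the sets $C\triangle(C+K)$. By Cauchy--Schwarz,
\[
\tn{x-U_{K\tau}x}^2\leq\frac1{m^2}\cdot\frac{4m}N\cdot2(m+K)\|x\|^2\leq\frac{16}N\|x\|^2.\qedhere
\]
\end{proof}

Write $Q_E:=1_{[-E,E]}(H)$.

\begin{proposition}\label{prop:escape}
For all $\psi\in\cH$ and $E>0$, we have $\inf_{g\in G(B)}\|Q_E\rho(g)\psi\|\leq\|P(B)\psi\|$.
\end{proposition}
\begin{proof}
Assume that $\|\psi\|=1$. The infimum increases with $E$; let $\ell\leq1$ be its limit as $E\to\infty$. We must show that $\ell\leq\|P(B)\psi\|$. Let $0<\eps<1$. All implied constants below are absolute.

\emph{Step 1: a nearly minimal vector.} Choose, in this order:
\begin{itemize}
\item $E$ such that $\|Q_E\rho(g)\psi\|>\ell-\eps$ for all $g\in G(B)$;
\item $\delta=2r/q$, with an integer $q\geq4$, such that $\delta E\leq\eps$;
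\item an integer $N$ with $4/\sqrt N\leq\eps$, and $E'\geq E$ with $2N/(\delta E')\leq\eps$;
\item $\xi\in\tG(B)\psi$ with $\|Q_{E'}\xi\|<\ell+\eps$.
\end{itemize}
Put $\zeta:=Q_{E'}\xi$ and $x:=\xi-\zeta$. Then $\big|\|\zeta\|-\ell\big|<\eps$.

For an even integer $m\geq N$, let $\tau:=\delta/m$. As $m\to\infty$, the average $\bar x$ of the vectors $U_{K\tau}x$ over $K\in N!\,\Z\cap[0,m/N]$ converges to $\frac N\delta\int_0^{\delta/N}U_tx\,dt$. This limit has norm at most $2N/(\delta E')\leq\eps$. Fix $m$ so large that $\|\bar x\|\leq2\eps$ and $\tau E'\leq\eps$.

We use two grids of slabs
\[
O_i:=(t_0+i\tau,\ t_0+(i+1)\tau)\times(-r,r)^{d-1}.
\]
For the first grid $t_0=-r$ and $L=qm$. For the second, $t_0=-r+\tau/2$ and $L=qm-1$. In both cases $O_i\subseteq B$ for $0\leq i<L$, and the slabs with $0\leq i<L+m$ are disjoint and lie in $3B$. Fix one of the grids, and put $\Gamma:=\tG(O_0)$. By Lemma~\ref{lem:local}, the definitions \eqref{eq:seminorm} apply to every $Y\in\Gamma$.

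\emph{Step 2: almost invariance of $\zeta$.} Let $Y\in\Gamma$. Lemma~\ref{lem:average} gives $\tn{x}\leq\tn{x-\bar x}+\|\bar x\|\leq3\eps$. Since $Y^n\in\tG(B)$ and $\|(1-A)Q_E\|\leq\delta E$, we also have
\[
\|AY^n\xi\|\geq\|Q_EY^n\xi\|-\eps\geq\ell-2\eps.
\]
Therefore $\tn{\zeta}\geq\ell-5\eps\geq\|\zeta\|-6\eps$. As $m$ is even, $A$ is the product of $\frac12(1+U_\tau)$ and a contraction. So $\|(1-U_\tau)y\|^2\leq4(\|y\|^2-\|Ay\|^2)$ for all $y\in\cH$, and thus
\[
\Mean_n\|(1-U_\tau)Y^n\zeta\|^2\leq4\big(\|\zeta\|^2-\tn{\zeta}^2\big)=O(\eps).
\]
The operators $c_n:=(Y^n)^{-1}U_\tau Y^nU_{-\tau}=\prod_i(Y_i^{-1}Y_{i+1})^{n_i}$ form a unitary representation of $\Z^L$. Since $\|U_{-\tau}\zeta-\zeta\|\leq\eps$, the mean of $\|c_n\zeta-\zeta\|^2$ is $O(\eps)$. Averaging the inequality $\|c_n\zeta-\zeta\|\leq\|c_{n+n'}\zeta-\zeta\|+\|c_{n'}\zeta-\zeta\|$ over $n'$, we obtain
\begin{equation}\label{eq:almost}
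\|c_n\zeta-\zeta\|=O(\sqrt\eps)\qquad\text{for all }n\in\Z^L\text{ and }Y\in\Gamma.
\end{equation}

\emph{Step 3: alternate slabs.} Let $\cI$ be the set of even, or of odd, integers in $[0,L)$. The maps $\Delta(Y):=\prod_{i\in\cI}Y_i$ and $\Delta^+(Y):=\prod_{i\in\cI}Y_{i+1}$ are commuting representations of $\Gamma$. By \eqref{eq:almost}, the unitary $c(Y):=\Delta(Y)^{-1}\Delta^+(Y)$ moves $\zeta$ by $O(\sqrt\eps)$. The same is then true of
\[
c(Y)\,c(Z)\,c(YZ)^{-1}=\Delta([Y^{-1},Z^{-1}]),\qquad Y,Z\in\Gamma.
\]
Finitely many elements of $\Gamma$ always lie in $\tG(O')$ for a box $O'\Subset O_0$. For any given $k$, some $g\in G(O_0)$ makes $O',g(O'),\dots,g^k(O')$ pairwise disjoint. So by Lemmas \ref{lem:local} and \ref{lem:bip}, every element of $\Gamma'$ is a product of two commutators. The whole orbit $\Delta(\Gamma')\zeta$ thus lies within $O(\sqrt\eps)$ of $\zeta$.

The vector $\zeta'$ of least norm in the closed convex hull of this orbit is fixed by $\Delta(\Gamma')$. Since $\Gamma=\T\cdot\Gamma'$, we have $\Delta(\Gamma)\zeta'\subseteq\T\zeta'$. Lemma~\ref{lem:diag} now gives $P(O_i)\zeta'=\zeta'$ for every $i\in\cI$. Consequently,
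\begin{equation}\label{eq:slabs}
\Big\|\zeta-P\Big(\bigcup_{i\in\cI}O_i\Big)\zeta\Big\|=O(\sqrt\eps).
\end{equation}

\emph{Step 4: conclusion.} Consider the interior points $t=-r+i\tau$, $0<i<qm$, of the first grid. By Lemma~\ref{lem:cut}, we can remove from $B$ one hyperplane $x_1=s$ with $s\in(t-\tau/2,t)$, and one with $s\in(t,t+\tau/2)$, for each of these $t$ in turn, without changing $P(B)\zeta$. Each remaining piece lies in a slab of one of the two grids. We can therefore group the pieces into four disjoint open sets $V_1,\dots,V_4$, each contained in one of the four unions to which \eqref{eq:slabs} applies. As $P(B)\zeta=P(V_1)\cdots P(V_4)\zeta$, we find $\|\zeta-P(B)\zeta\|=O(\sqrt\eps)$.

Finally, $\|P(B)\xi\|=\|P(B)\psi\|$ because $\xi\in\tG(B)\psi$. Hence
\[
\|\zeta\|^2=\langle\xi,\zeta\rangle\leq\|P(B)\psi\|\,\|\zeta\|+O(\sqrt\eps).
\]
Letting $\eps\to0$ gives $\ell^2\leq\|P(B)\psi\|\,\ell$.
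\end{proof}

\subsection{The proof of Theorem B}

\begin{proof}[Proof of Theorem B]
The projection $P$ commutes with $\tG$ and with $U_t$, so we may assume that $P\psi=0$ and $\|\psi\|=1$. Let $\eps>0$. By Lemma~\ref{lem:move}, we may replace $\psi$ by a vector in its orbit for which $\|P(B)\psi\|^2<\eps$.

Apply Lemma~\ref{lem:time} with $k=w$, $\lambda=-1$ and $O_0=B$. Choose $\chi\in C_c^\infty(\R)$ of $L^2$-norm $1$ such that, for $t\in\supp\chi$, the unitary $R_t$ commutes with $\tG(B)$ and $\|R_t\psi-\psi\|\leq\eps$. Then $\|R_t\xi-\xi\|\leq\eps$ for these $t$ and all $\xi\in\tG(B)\psi$. For such $\xi$, the unit vectors
\[
F_1(t):=\chi(t)U_{-t}\xi,\qquad F_2(t):=\chi(t)\rho(w)^{-1}U_t\rho(w)\xi
\]
of $L^2(\R,\cH)$ are therefore at distance at most $\eps$.

Use the Fourier transform $\hat F(s):=(2\pi)^{-1/2}\int e^{ist}F(t)\,dt$, and let $\nu$ be the probability measure $|\hat\chi(s)|^2ds$. We have $\hat F_1(s)=\hat\chi(s-H)\xi$ and $\hat F_2(s)=\rho(w)^{-1}\hat\chi(s+H)\rho(w)\xi$. Thus $\|\hat F_1(s)\|^2ds$ is the convolution of $\nu$ with $\mu_\xi$, and $\|\hat F_2(s)\|^2ds$ is the convolution of $\nu$ with the reflection of $\mu_{\rho(w)\xi}$. By Plancherel's theorem, these two measures differ by at most $2\eps$ on any Borel set.

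Let $E_0>|E|$ satisfy $\nu([-E_0,E_0])\geq1-\eps$. Comparing the two measures on $(2E_0,\infty)$ gives
\[
\mu_\xi\big((3E_0,\infty)\big)\leq\mu_{\rho(w)\xi}\big((-\infty,-E_0)\big)+4\eps\qquad\text{for all }\xi\in\tG(B)\psi.
\]
By Proposition~\ref{prop:escape}, we can choose $\xi$ with $\mu_\xi([-3E_0,3E_0])<\eps$. Then
\[
\mu_\xi\big((-\infty,E)\big)+\mu_{\rho(w)\xi}\big((-\infty,E)\big)\geq1-5\eps.
\]
One of the two terms is at least $\frac12(1-5\eps)$, which proves the inequality.

For optimality, consider the representation of Section~\ref{sec:examples} on $L^2(M)$. If the ray of $\psi$ is fixed, then $|\psi|^2\mathrm{vol}$ is a finite $G$-invariant measure. Applying $k_\lambda$ with $\lambda\to\infty$ shows that it vanishes on $\frac12B$, and hence everywhere by transitivity. So $P=0$. If $\psi$ is real, then so is $U_t\rho(g)\psi$, and $\mu_{\rho(g)\psi}$ is symmetric. The supremum in the theorem is then at most $\frac12\|\psi\|^2$ for $E\leq0$.
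\end{proof}

\begin{corollary}\label{cor:kms}
Let $\upsilon$ be reversible, and let $\orho$ be a covariant representation.
\begin{enumerate}
\item If $H$ is bounded below, then $\orho$ is trivial on $G$.
\item Let $\cN\supseteq\tG$ be a von Neumann algebra invariant under $\sigma_t:=\mathrm{Ad}(U_t)$. Let $\phi$ be a normal state on $\cN$ that is $\sigma$-KMS at inverse temperature $\beta>0$. Then the GNS representation $\pi_\phi$ maps $\tG$ to scalars. If $\phi$ is faithful or $\cN$ is a factor, then $\orho$ is trivial on $G$.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, Theorem~B gives $P=1$.

In the second case, let $\Omega$ be the GNS vector. The strongly continuous unitary group $\pi_\phi(x)\Omega\mapsto\pi_\phi(\sigma_t(x))\Omega$ makes $g\mapsto[\pi_\phi(\rho(g))]$ into a covariant representation. We use two standard consequences of the KMS condition \cite[Cor.~5.3.9 and Prop.~5.3.14]{BR}: the vector $\Omega$ is separating for $\pi_\phi(\cN)$, and
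\[
\int e^{-\beta\lambda}\,d\mu_{\pi_\phi(x)\Omega}(\lambda)=\phi(xx^*)\qquad\text{for all }x\in\cN.
\]
For $x\in\tG$, it follows that $\mu_{\pi_\phi(x)\Omega}((-\infty,E))\leq e^{\beta E}$. Letting $E\to-\infty$ in Theorem~B shows that $\pi_\phi(\tG')$ fixes $\Omega$. As $\Omega$ is separating, $\pi_\phi(\tG')=\{1\}$, so $\pi_\phi(\tG)$ consists of scalars. If $\phi$ is faithful or $\cN$ is a factor, then $\pi_\phi$ is injective.
\end{proof}

The last assertion does need some hypothesis on $\phi$ or $\cN$. In $\C\oplus L^2(M)$, the trivial summand supplies a KMS state on the von Neumann algebra generated by $\tG$.

\section{The spectrum of the Hamiltonian}\label{sec:spec}

In this section $d>1$, and $\orho$ is non-trivial on $G$. By simplicity, it is then injective on $G$. If $I$ is a bounded open interval of length less than $T(\upsilon)$, a small transversal to a sufficiently long orbit gives an open embedding $I\times\R^{d-1}\hookrightarrow M$ under which $\upsilon=\partial_t$. Here $t$ is the coordinate on $I$. All functions on $I$ are real-valued, and $f_s(t):=f(t-s)$.

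\subsection{A commutative family of unitaries}

\begin{lemma}\label{lem:W}
There are unitaries $W(f)$ and $D(u)$, for $f,u\in C_c^\infty(I)$, such that:
\begin{enumerate}
\item $W(f+f')=W(f)W(f')$ for all $f,f'\in C_c^\infty(I)$, and $W(f)\neq1$ for $f\neq0$;
\item $D(u)W(f)D(u)^{-1}=W(e^uf)$;
\item $U_sW(f)U_{-s}=W(f_s)$ whenever $\supp f_s\subseteq I$;
\item $W(\eps f)\to1$ strongly as $\eps\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write the points of $\R^{d-1}$ as $(x,z)\in\R\times\R^{d-2}$. Let $y\colon(-1,1)\to\R$ be a diffeomorphism with $y(x)=\pm\exp\exp\frac1{1-|x|}$ near $\pm1$. The vector fields $\partial_y$ and $y\partial_y$ on $(-1,1)$ vanish to infinite order at $x=\pm1$, so they extend smoothly by zero to $\R$. Choose non-zero $\chi_1,\chi_2\in C_c^\infty(\R^{d-2})$ with $\chi_2=1$ on $\supp\chi_1$; for $d=2$ take both equal to $1$.

Let $a_f,d_u\in G$ be the time $1$ flows of $f(t)\chi_1(z)\partial_y$ and $u(t)\chi_2(z)y\partial_y$. They act by $y\mapsto y+f\chi_1$ and $y\mapsto e^{u\chi_2}y$. Hence $f\mapsto a_f$ and $u\mapsto d_u$ are homomorphisms, and $d_ua_fd_u^{-1}=a_{e^uf}$. Put $D(u):=\rho(d_u)$.

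The commutator $c(f,f'):=[\rho(a_f),\rho(a_{f'})]$ is a scalar, multiplicative in each variable. Conjugating by $D(u)$, with $e^u=2$ on both supports, gives $c(f,f')=c(2f,2f')=c(f,f')^4$. So $c^3=1$ identically, and $c(f,f')=c(f/3,f')^3=1$. Thus the unitaries $\rho(a_f)$ commute.

Define $W(f):=[D(u),\rho(a_f)]$, where $e^u=2$ on a neighbourhood of $\supp f$. This unitary represents $a_f$. It does not depend on the choice of lifts, and by Lemma~\ref{lem:local} it does not depend on $u$. Property 1 follows from the commutativity just proved and the injectivity of $\orho$ on $G$. Properties 2 and 3 follow by conjugating the defining commutator.

For property 4, choose $u$ with $u(t)=t$ near $\supp f$. For small $|s|$, the unitary $D_s:=U_sD(u)U_{-s}$ represents $d_{u_s}$, and $u_s=u-s$ on $\supp f$. Hence $W(e^{-s}f)=D_sW(e^{-u}f)D_s^{-1}$ is strongly continuous in $s$. The one-parameter group $\eps\mapsto W(\eps f)$ is therefore continuous at $1$, and so everywhere.
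\end{proof}

\subsection{The proof of Theorem C}

\begin{proposition}\label{prop:clock}
Let $0<\delta<T$ with $T+4\delta<T(\upsilon)$, and let $a\in\R$. There is $\eta\in\cH$ with
\[
\langle\eta,U_t\eta\rangle=e^{iat}\max(0,1-|t|/\delta)\qquad\text{for }|t|\leq T.
\]
\end{proposition}
\begin{proof}
Put $L:=T+2\delta$, $\kappa:=\delta/4$ and $I:=(-\delta,L+\delta)$. Fix $f\neq0$ in $C_c^\infty((-\kappa,\kappa))$, and define the positive operators
\[
b(s):=U_s\big(1-\operatorname{Re}W(f)\big)U_{-s},\qquad X(t):=\int_t^{t+\kappa}b(s)\,ds,\qquad Z:=\int_\delta^{L+\kappa}b(s)\,ds,
\]
with strong integrals. By Lemma~\ref{lem:W}, the operators $Z$ and $X(t)$, $0\leq t\leq L$, commute. The map $X$ is Lipschitz in norm. So the Gelfand spectrum of the unital $C^*$-algebra generated by these $X(t)$ is a compact set of paths $\gamma\in C([0,L],\R)$. Let $\mathsf E$ be the corresponding spectral measure.

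We have $U_tX(s)U_{-t}=X(s+t)$. By uniqueness of joint spectral measures, conjugation by $U_t$ takes the projection of an event depending on $\gamma|_{[s_1,s_2]}$ to that of the same event translated by $t$, provided that both intervals lie in $[0,L]$.

\emph{Step 1: a last crossing.} Since $X(0)\neq0$, there is $c>0$ with $e:=1_{(c,\infty)}(X(0))\neq0$. Choose $u\in C_c^\infty(I)$ with $u=0$ on $[-\kappa,2\kappa]$ and $u=1$ on $[3\kappa,L+2\kappa]$. For each $n\geq1$, the unitary $D(-nu)$ commutes with $e$, and
\[
D(-nu)ZD(-nu)^{-1}=\int_\delta^{L+\kappa}U_s\big(1-\operatorname{Re}W(e^{-n}f)\big)U_{-s}\,ds.
\]
The right side tends strongly to $0$ as $n\to\infty$. The corresponding conjugates of $e\,1_{[0,c/2]}(Z)$ thus tend to $e$, so this projection is non-zero. As $X(t)\leq Z$ for $t\in[\delta,L]$, it follows that
\begin{equation}\label{eq:event}
\mathsf E\big(\gamma(0)>c\text{ and }\gamma\leq c/2\text{ on }[\delta,L]\big)\neq0.
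\end{equation}

Call $s\in[0,\delta)$ a \emph{marker} of $\gamma$ if $\gamma(s)=c$ and $\gamma<c$ on $(s,s+T+\delta]$. A path has at most one marker, which is then the last time in $[0,\delta]$ at which $\gamma=c$. The set of paths having a marker is Borel, and the marker is a Borel function on it. For a Borel set $S\subseteq[0,\delta)$, put
\[
F(S):=\mathsf E(\gamma\text{ has a marker in }S).
\]
This is a projection-valued measure on $\mathcal K:=F([0,\delta))\cH$. Every path in the event \eqref{eq:event} has a marker, so $\mathcal K\neq0$. By the translation property of $\mathsf E$,
\begin{equation}\label{eq:cov}
U_tF(S)U_{-t}=F(S+t)\qquad\text{whenever }S,\,S+t\subseteq[0,\delta).
\end{equation}
A path with a marker stays below $c$ on $[\delta,T+\delta]$. On the other hand, $U_tF([s,\delta))U_{-t}$ is dominated by the projection of the event that $\gamma$ takes the value $c$ in $[s+t,\delta+t]$. Hence
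\begin{equation}\label{eq:orth}
U_tF([s,\delta))\cH\perp\mathcal K\qquad\text{if }0\leq s<\delta\text{ and }\delta-s\leq t\leq T.
\end{equation}

\emph{Step 2: a circle action.} For $0\leq t<\delta$, define on $\mathcal K$
\[
V_t:=U_tF([0,\delta-t))+U_{t-\delta}F([\delta-t,\delta)).
\]
By \eqref{eq:cov}, this is a unitary representation of $\R/\delta\Z$, and it rotates the measure $F$. It is strongly continuous, since $F([\delta-t,\delta))\to0$ as $t\downarrow0$. So there is a unit vector $\eta_0\in\mathcal K$ with $V_t\eta_0=e^{i\omega t}\eta_0$ for some $\omega\in\R$. The measure $\|F(\cdot)\eta_0\|^2$ is rotation invariant, and thus equals $ds/\delta$. Put
\[
\eta:=\int_{[0,\delta)}e^{i(\omega-a)s}\,dF(s)\,\eta_0.
\]
For $\delta\leq t\leq T$, equation \eqref{eq:orth} gives $\langle\eta,U_t\eta\rangle=0$. For $0\leq t<\delta$, it gives
\[
\langle\eta,U_t\eta\rangle=\langle\eta,V_tF([0,\delta-t))\eta\rangle
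=\frac{e^{i\omega t}}\delta\int_t^\delta e^{-i(\omega-a)s}e^{i(\omega-a)(s-t)}\,ds=e^{iat}(1-t/\delta).
\]
Negative $t$ follow by complex conjugation.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $0<T<T(\upsilon)$, and let $k\neq0$ be a real function in $C_c^\infty((0,T))$. For small $\delta$, take $\eta$ from Proposition~\ref{prop:clock} and put $\xi:=\int k(t)e^{-iat}U_t\eta\,dt$. Then $\xi\in\dom(H)$ and $(H-a)\xi=i\int k'(t)e^{-iat}U_t\eta\,dt$. The functions $\Lambda_\delta(t):=\delta^{-1}\max(0,1-|t|/\delta)$ form an approximate identity, so
\[
\dist(a,\Spec H)^2\leq\frac{\|(H-a)\xi\|^2}{\|\xi\|^2}
=\frac{\iint k'(s)k'(t)\Lambda_\delta(t-s)\,ds\,dt}{\iint k(s)k(t)\Lambda_\delta(t-s)\,ds\,dt}
\ \longrightarrow\ \frac{\int(k')^2}{\int k^2}
\]
as $\delta\to0$. The infimum of the last quotient over $k$ is $(\pi/T)^2$. Now let $T\uparrow T(\upsilon)$. The final assertion follows because $\Spec H$ is closed.
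\end{proof}

\end{document}
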